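\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On two families of lattices \\ related to the numbers of West and Tutte}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton has attached a system of weights to the number of two-stack
  sortable permutations, and another to the number of Tamari intervals.
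  He asked whether the associated $q$-analogues have nonnegative
  coefficients, and whether there are posets whose Coxeter polynomials
  are the ones predicted by these weights. We answer both questions
  positively, for both families and in every size, and the posets can be
  chosen to be lattices. The predicted polynomial is written as a virtual
  permutation module over a cyclic group, whose terms are then realised
  one at a time using the operad of posets. The lattices obtained are in
  general not fractionally Calabi--Yau.
\end{abstract}

Keywords: Coxeter polynomial ; lattice ; operad of posets ;
quasi-homogeneous singularity ; two-stack sortable permutation ;
Tamari interval\\

MSC2020: 06A11 ; 16G20 ; 18M60 ; 32S40 ; 05A30

\section{Introduction}

The Coxeter polynomial of a finite poset is one of the simplest
invariants of its derived category. For the Tamari lattices, it was
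computed by F. Chapoton \cite{ternaire} with the help of an operad. The
operadic compositions control the Coxeter transformation, and the answer
appears as a virtual permutation module over a cyclic group: a large
multiple of the regular module, corrected by smaller permutation modules
with coefficients of both signs.

The monodromy of an isolated quasi-homogeneous singularity has the same
shape, by a theorem of Milnor and Orlik \cite{milnor-orlik}. Chapoton
later proposed a general principle \cite{weights}. If a combinatorial
family is counted by a product $\prod_i (D-d_i)/d_i$, one should look for
partial orders on it whose derived categories are those of the
singularities with weights $d_i$ and degree $D$. A necessary condition,
which he calls the \emph{Coxeter criterion}, is that the Coxeter
polynomial be the characteristic polynomial of the monodromy. The
expected fractional Calabi--Yau property has been proved for the Tamari
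lattices \cite{rognerud}, the Cambrian lattices \cite{kleinau} and the
lattices of order ideals in a rectangle \cite{gottesman}.

Two of the families considered in \cite{weights} have remained
mysterious. They are counted by
\begin{equation}
  \label{nombres}
  \frac{2\,(3n)!}{(n+1)!\,(2n+1)!}
  \qquad\text{and}\qquad
  \frac{2\,(4n+1)!}{(n+1)!\,(3n+2)!}.
\end{equation}
The first formula counts West's two-stack sortable permutations
\cite{zeilberger}. The second counts rooted triangulations \cite{tutte}
and intervals in the Tamari lattices \cite{intervalles}. The weights are
$3,4,\dots,n+1$ in both cases, and the degrees are $3n+3$ and $4n+4$. Two
questions about them are left open in \cite{weights}. The first is
whether the $q$-analogues of the two products are polynomials with
nonnegative coefficients, which was checked there by computer for
$n\leq 50$ and $n\leq 60$ respectively. The second is whether there exist
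posets satisfying the Coxeter criterion. For the first family, all the
natural orders tried in \cite{weights} fail once $n$ is not very small.

This article answers both questions. We first show that the two systems
of weights come from isolated singularities, which gives the positivity
(Corollary \ref{positivite}). The main result (Theorem \ref{principal})
is that, for every $n\geq 1$ and for each of the two families, the
Coxeter criterion is satisfied by a lattice.

As in \cite{ternaire}, an operad and a virtual permutation module both
appear. Here we start from the module and use an operad
to build the poset. The operad is that of finite posets under
substitution. We exhibit posets which can be substituted anywhere, with
no other effect than to add their own virtual module. Some of them
contribute positive terms. Others contribute a negative term, at the cost
of some copies of the regular module. This gives a general realisation
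theorem (Theorem \ref{realisation}), valid as soon as the regular module
occurs often enough.

The closest earlier work known to us is that of S. Ladkani
\cite{ladkani}. He gave formulas for Coxeter polynomials under insertion
and ordinal sum, and used posets of type $\widetilde{A}$ to build posets
whose Coxeter polynomials are products of cyclotomic polynomials. The
formula of \S\ref{sec_operade} and the special role of cycles should be
credited to him, although we prove what we need. What we add is the way
to obtain negative terms, and with it the realisation of a prescribed
polynomial.

Let us end with the limits of the result. Our lattices are built for the
purpose, and are not natural orders on permutations or on triangulations.
Their Coxeter transformations have the right eigenvalues, but are in
general not periodic (Proposition \ref{jordan}). So the Coxeter criterion
does not imply the fractional Calabi--Yau property, even for lattices.
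The stronger hope of \cite{weights}, a derived equivalence between some
poset and the singularity, is not settled here.

\section{Construction and properties of the singularities}

\subsection{Generalities and notation}

We work in the ring of integer linear combinations of roots of unity,
that is, the group ring of the group of roots of unity. For $j\geq 1$,
let $\La_j$ be the formal sum of all the $j$-th roots of unity. It is the
spectrum of the permutation module $\QQ[x]/(x^j-1)$. The unit of the ring
is $\La_1$, and
\begin{equation}
  \La_a\La_b=\gcd(a,b)\,\La_{\lcm(a,b)}.
\end{equation}
Let $\sigma$ be the additive map that changes the sign of each root of
unity. Then $\sigma\La_j=\La_j$ for $j$ even, and
$\sigma\La_j=\La_{2j}-\La_j$ for $j$ odd.

\begin{definition}
  Let $\theta$ be an integer matrix whose eigenvalues are roots of unity.
  Its characteristic polynomial can be written uniquely as
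  $\prod_j (x^j-1)^{t_j}$ with $t_j\in\ZZ$. The \textbf{class} of
  $\theta$ is $\sum_j t_j\La_j$.
\end{definition}

The class is the formal sum of the eigenvalues. It can be computed by
M\"obius inversion from
\begin{equation}
  \label{traces}
  \tr\theta^k=\sum_{j \mid k} j\,t_j .
\end{equation}
The size of the matrix is $\sum_j j\,t_j$, and the multiplicity of the
eigenvalue $1$ is $\sum_j t_j$.

Throughout, $r$ is $3$ or $4$, $N=n+1\geq 2$ and $D=rN$. We consider
$m=N-2$ variables, of weights $3,4,\dots,N$, and we put
\begin{equation}
  \mu=\prod_{i=3}^{N}\frac{D-i}{i}.
\end{equation}
This is the first number in \eqref{nombres} for $r=3$, and the second for
$r=4$.

\subsection{Existence of the singularities}

We use the following criterion, which goes back to Kouchnirenko; see
\cite[\S 2]{hertling-kurbel}. Let $d_1,\dots,d_m<D$ be positive integers.
A generic polynomial of weighted degree $D$ in variables of weights $d_i$
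has an isolated singularity at the origin if and only if the following
holds. For every nonempty set $J$ of indices, there are at least $|J|$
indices $k$ such that $D-d_k$ lies in the additive monoid generated by
the $d_j$ with $j\in J$.

\begin{proposition}
  \label{isolee}
  For $N\geq 3$, a generic polynomial $f$ of degree $D$ in variables of
  weights $3,\dots,N$ has an isolated singularity.
\end{proposition}
\begin{proof}
  Let $J$ be a nonempty subset of $\{3,\dots,N\}$, with largest element
  $b$, and let $\langle J\rangle$ be the monoid it generates. We must
  find $|J|$ elements of $\langle J\rangle$ in the interval
  $I=[D-N,D-3]$, which contains $N-2$ integers.

  The elements of $J$ are distinct modulo $b$. They are smaller than all
  elements of $I$, so an element of $I$ congruent modulo $b$ to an
  element of $J$ belongs to $\langle J\rangle$.

  If $b\leq N-2$, then $I$ meets every class modulo $b$, and we are done.

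  If $b=N-1$, then $I$ misses only the class of $D-2$, which is that of
  $r-2\in\{1,2\}$. No element of $J$ is in this class, and we are done
  again.

  Suppose that $b=N$, and let $\Delta=\{N-j : j\in J\}$. This is a subset
  of $[0,N-3]$ containing $0$. The number $D-N$ belongs to
  $\langle J\rangle$. As $r\geq 3$, so does $D-e$ whenever $e$ is a sum
  of three elements of $\Delta$. It is therefore enough to find $|J|-1$
  such sums in $[3,N-1]$. Let $M=\max\Delta$. If $M=0$, there is nothing
  to prove. If $M=1$, then $N\geq 4$ and we take $1+1+1$. If $M\geq 2$,
  we take the elements of $\Delta$ that are at least $3$, together with
  the numbers $M+\delta$ for $\delta\in\Delta\cap\{1,2\}$. These are
  distinct and lie in $[3,N-1]$.
\end{proof}

\begin{corollary}
  \label{positivite}
  For $r\in\{3,4\}$ and all $N\geq 2$, the product
  \begin{equation}
    \label{hilbert}
    \prod_{i=3}^{N}\frac{1-q^{D-i}}{1-q^{i}}
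  \end{equation}
  is a polynomial in $q$ with nonnegative integer coefficients.
\end{corollary}
\begin{proof}
  For $N=2$, the product is empty. Otherwise, the partial derivatives of
  $f$ form a regular sequence, so \eqref{hilbert} is the Hilbert series
  of the finite-dimensional Jacobian algebra of $f$.
\end{proof}

\subsection{The monodromy as a virtual module}

Let $h$ be the monodromy of $f$. It is an integer matrix of size $\mu$,
and $h^D=1$. For $k$ dividing $D$, put
\begin{equation}
  \label{defi_chi}
  \chi_k=\prod_{\substack{3\leq i\leq N\\ D \,\mid\, ik}}
  \left(1-\frac{D}{i}\right).
\end{equation}
The formula of Milnor and Orlik \cite{milnor-orlik} states that
$\tr h^k=(-1)^m\chi_k$. Moreover, the eigenvalues of $h$ are the numbers
$e^{2\pi\sqrt{-1}\,\alpha}$, where $\alpha=(a+3+4+\dots+N)/D$ and $a$
runs through the exponents of \eqref{hilbert}, counted with multiplicity
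\cite{steenbrink}.

Adding the square of a new variable to $f$ changes the sign of $h$. As
usual, Coxeter transformations are compared with the monodromy in an odd
number of variables, which is $(-1)^{m+1}h$. With this convention, the
simple singularities correspond to the Dynkin quivers.

\begin{definition}
  Let $T_{r,N}=\sum_j t_j\La_j$ be the class of $(-1)^{m+1}h$. For $N=2$,
  we take $h=1$, of size $1$. A poset satisfies the \textbf{Coxeter
  criterion} for $(r,N)$ if its Coxeter polynomial is
  $\prod_j(x^j-1)^{t_j}$.
\end{definition}

Such a poset necessarily has $\mu$ elements. If $m$ is even, then $D$ is
even. So in all cases $t_j=0$ unless $j$ divides $D$. By \eqref{traces},
for $k$ dividing $D$,
\begin{equation}
  \label{calcul_t}
  \sum_{j\mid k} j\,t_j=
  \begin{cases}
    \chi_k & \text{if $N$ and $k$ are both even,}\\
    -\chi_k & \text{otherwise.}
  \end{cases}
\end{equation}

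\begin{proposition}
  \label{conditions}
  One has $t_1=-1$. One has $t_2=1$ if $N$ is even, and $t_2=0$ if $N$ is
  odd. The sum $\sum_j t_j$ is even.
\end{proposition}
\begin{proof}
  Since $2N<D$, the products defining $\chi_1$ and, for $D$ even,
  $\chi_2$ are empty. The values of $t_1$ and $t_2$ follow from
  \eqref{calcul_t}.

  The sum $\sum_j t_j$ is the number of $\alpha$ lying in
  $\frac{m+1}{2}+\ZZ$. The polynomial \eqref{hilbert} is palindromic, so
  the multiset of the $\alpha$ is stable under $\alpha\mapsto m-\alpha$.
  This involution preserves $\frac{m+1}{2}+\ZZ$ and has no fixed point
  there.
\end{proof}

\section{Substitution of posets}

\subsection{Definitions and products}

All posets are finite and nonempty. The matrix $Z_X$ of a poset $X$ has
entry $1$ at $(a,b)$ if $a\leq b$, and $0$ otherwise. The Coxeter
transformation is $\theta_X=-Z_X^{-1}Z_X^{t}$. Put $M_X=xZ_X+Z_X^{t}$,
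and let $\un$ be the column vector with all entries equal to $1$. We
define
\begin{equation}
  \varphi_X=\det M_X
  \qquad\text{and}\qquad
  \rho_X=\un^{t}M_X^{-1}\un\in\QQ(x).
\end{equation}
As $\det Z_X=1$, the polynomial $\varphi_X$ is the characteristic
polynomial of $\theta_X$, that is, the Coxeter polynomial of $X$. When
its roots are roots of unity, we write $[X]$ for the class of $\theta_X$.

Let $A_k$ be the chain with $k$ elements. It is classical that
\begin{equation}
  \label{chaine}
  [A_{k-1}]=\La_k-\La_1 .
\end{equation}
For a cartesian product, $Z_{X\times Y}=Z_X\otimes Z_Y$, so that
$\theta_{X\times Y}=-\theta_X\otimes\theta_Y$. Therefore
\begin{equation}
  \label{produits}
  [X\times Y]=\sigma([X][Y])
  \qquad\text{and}\qquad
  [X\times Y\times W]=[X][Y][W].
\end{equation}

\subsection{The operad of posets}
\label{sec_operade}

Let $\Pi$ be a poset on $\{1,\dots,k\}$, and let $X_1,\dots,X_k$ be
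posets. The poset $\Pi(X_1,\dots,X_k)$ is the disjoint union of the
$X_i$, where in addition every element of $X_i$ is below every element of
$X_j$ whenever $i<j$ in $\Pi$. These substitutions make finite posets
into an operad \cite{ffm}.

\begin{proposition}
  \label{substitution}
  Let $X=\Pi(X_1,\dots,X_k)$ and $K=M_\Pi-(x+1)I$. Then
  \begin{equation}
    \varphi_X=\varphi_{X_1}\cdots\varphi_{X_k}\,
    \det\bigl(I+K\diag(\rho_{X_1},\dots,\rho_{X_k})\bigr).
  \end{equation}
\end{proposition}
\begin{proof}
  Let $U$ be the matrix whose $i$-th column is the indicator vector of
  $X_i$, and let $M$ be the block diagonal matrix with blocks $M_{X_i}$.
  Then $M_X=M+UKU^{t}$. Hence
  $\det M_X=\det M\,\det(I+KU^{t}M^{-1}U)$, and $U^{t}M^{-1}U$ is the
  diagonal matrix of the statement.
\end{proof}

\begin{definition}
  A poset $G$ is \textbf{neutral} if $\rho_G=0$. It is
  \textbf{admissible} if any two elements having a common lower bound
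  have a greatest one.
\end{definition}

Let $B$ be a lattice with at least two elements, with minimum $\hat 0$
and maximum $\hat 1$. The \textbf{insertion} of a poset $G$ in $B$ is the
poset $B\langle G\rangle$ on the disjoint union of $B$ and $G$, in which
the elements of $G$ are above $\hat 0$, below $\hat 1$, and incomparable
with the other elements of $B$.

\begin{proposition}
  \label{insertion}
  If $G$ is neutral and admissible, then $B\langle G\rangle$ is a lattice
  and $\varphi_{B\langle G\rangle}=\varphi_B\,\varphi_G$.
\end{proposition}
\begin{proof}
  Two elements of $B$ keep their meet. Two elements of $G$ have a meet in
  $G$ if they have a common lower bound there, and have meet $\hat 0$
  otherwise. An element of $G$ and an element of $B$ other than $\hat 1$
  have meet $\hat 0$. So $B\langle G\rangle$ is a finite meet-semilattice
  with a maximum, hence a lattice.

  Let $\Pi=B\langle A_1\rangle$. Then $B\langle G\rangle$ is obtained
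  from $\Pi$ by substituting $G$ for the new element and a point for each
  of the others. In the determinant of Proposition \ref{substitution},
  the column of the new element is a column of the identity matrix,
  because $\rho_G=0$. We may therefore delete this column and the
  corresponding row. What remains is $\varphi_G$ times the same formula
  for $B(A_1,\dots,A_1)=B$.
\end{proof}

\subsection{Neutral posets}

Let $p,q\geq 3$. Orient the edges of a polygon with $p+q$ sides as
follows: going around it, take $p-2$ steps up, $q-2$ steps down, and then
one step up, one down, one up and one down. The result is the Hasse
diagram of a poset $C_{p,q}$, which we call a \textbf{cycle}. It has
three minimal and three maximal elements.

The next lemma is the classical formula for the quivers of type
$\widetilde{A}$.

\begin{lemma}
  \label{cycle}
  One has $[C_{p,q}]=\La_p+\La_q$.
\end{lemma}
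\begin{proof}
  Two vertices are joined by at most one oriented path, so that
  $Z^{-1}=I-H$, where $H$ is the matrix of the covering relations.
  Multiplying $xZ+Z^t$ by $Z^{-1}$ on the left and by $(Z^{t})^{-1}$ on
  the right gives
  \begin{equation*}
    \varphi=\det\bigl((x+1)I-H-xH^{t}\bigr).
  \end{equation*}
  Expand this determinant. The two permutations that turn around the
  polygon contribute $-x^p-x^q$. The others correspond to matchings of
  the polygon, with weight $-x$ for an edge and $x+1$ for an unmatched
  vertex. Their sum is the trace of the $(p+q)$-th power of
  $\left(\begin{smallmatrix} x+1&-x\\1&0\end{smallmatrix}\right)$, which
  is $x^{p+q}+1$. So $\varphi=(x^p-1)(x^q-1)$.
\end{proof}

Let $u$ be the vector on $C=C_{p,q}$ equal to $1$ on the maximal
elements, $-1$ on the minimal elements, and $0$ elsewhere. A minimal
element lies below two maximal elements, and any other element lies
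weakly below exactly one. From this and the dual statement, we get
\begin{equation}
  \label{vecteur_u}
  Z_Cu=\un,\qquad Z_C^{t}u=-\un,\qquad \un^{t}u=0 .
\end{equation}

\begin{proposition}
  \label{neutre}
  For every lattice $Y$, the poset $C_{p,q}\times Y$ is neutral and
  admissible. In particular, so is $C_{p,q}$.
\end{proposition}
\begin{proof}
  The matrix $xZ_Y-Z_Y^{t}$ is invertible over $\QQ(x)$, as it is
  invertible at $x=0$. Let $y$ be the solution of
  $(xZ_Y-Z_Y^{t})y=\un$. By \eqref{vecteur_u},
  \begin{equation*}
    M_{C\times Y}(u\otimes y)=\un\otimes(xZ_Y-Z_Y^{t})y=\un\otimes\un .
  \end{equation*}
  Hence $\rho_{C\times Y}=(\un^{t}u)(\un^{t}y)=0$.

  Two incomparable elements of $C$ have at most one common lower bound,
  because $C$ has three minimal elements. So $C$ is admissible. Lower
  bounds in a product are taken componentwise, so $C\times Y$ is
  admissible too.
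\end{proof}

Cycles provide the positive terms of a virtual module. The negative terms
will come from the following posets. For a divisor $j\geq 3$ of $D$, put
\begin{equation}
  O_j=C_{j,j}\times A_{j-1}\times A_{D-1},
  \qquad\text{and, if $j$ is even,}\qquad
  E_j=C_{j,j}\times A_{D-1}.
\end{equation}

\begin{proposition}
  \label{negatifs}
  The posets $O_j$ and $E_j$ are neutral and admissible, and
  \begin{equation}
    [O_j]=2(j-1)(j\La_D-\La_j),\qquad [E_j]=2(j\La_D-\La_j).
  \end{equation}
\end{proposition}
\begin{proof}
  The first assertion follows from Proposition \ref{neutre}. For the
  second, use \eqref{chaine}, \eqref{produits} and Lemma \ref{cycle},
  together with $\La_j(\La_j-\La_1)=(j-1)\La_j$ and
  $\La_j(\La_D-\La_1)=j\La_D-\La_j$. When $j$ is even, $\sigma$ fixes
  $\La_j$ and $\La_D$.
\end{proof}

\section{Realisation}

Let us call \textbf{even positive} a combination $\sum_{j\geq 3}a_j\La_j$
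with all $a_j\geq 0$ and $\sum_j a_j$ even.

\begin{proposition}
  \label{assemblage}
  Let $B$ be a lattice with at least two elements, and let
  $G_1,\dots,G_s$ be neutral admissible posets, all having a class. If
  \begin{equation*}
    R=T-[B]-[G_1]-\dots-[G_s]
  \end{equation*}
  is even positive, then $T$ is the class of a lattice.
\end{proposition}
\begin{proof}
  Write $R$ as a sum of pairs $\La_p+\La_q$ with $p,q\geq 3$. Insert in
  $B$, one after the other, the posets $G_i$ and the corresponding cycles
  $C_{p,q}$. By Proposition \ref{insertion}, each step produces a lattice
  and adds the class of the inserted poset.
\end{proof}

In the next statement, $D\geq 3$ is an arbitrary integer and the class
$T$ need not come from a singularity.

\begin{theorem}
  \label{realisation}
  Let $T=\sum_{j\mid D}t_j\La_j$ with $t_j\in\ZZ$. Assume that $t_1=-1$,
  that $t_2\in\{0,1\}$ and that $\sum_j t_j$ is even. Put
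  $\mu=\sum_j j\,t_j$ and
  \begin{equation}
    \label{defi_beta}
    \beta=(D-1)^2+D\sum_{\substack{j\mid D\\ 3\leq j<D}}
    \bigl(j\,|t_j|+2j^2\bigr).
  \end{equation}
  If $\mu\geq\beta$, then there is a lattice with $\mu$ elements whose
  Coxeter polynomial is $\prod_j(x^j-1)^{t_j}$.
\end{theorem}
\begin{proof}
  If $t_2=0$, take $B=A_{D-1}$, of class $\La_D-\La_1$. If $t_2=1$, then
  $D$ is even and we take $B=A_{D-1}\times A_{D-1}$, of class
  $(D-2)\La_D+\La_2-\La_1$.

  For a divisor $j$ of $D$ with $3\leq j<D$, let $g_j$ be the least
  nonnegative integer such that $t_j+2(j-1)g_j\geq 0$. Then
  $2(j-1)g_j\leq |t_j|+2j$. Consider
  \begin{equation*}
    R=T-[B]-\sum_j g_j[O_j]=\sum_j a_j\La_j .
  \end{equation*}
  One has $a_1=a_2=0$, and $a_j=t_j+2(j-1)g_j\geq 0$ for $3\leq j<D$. The
  sum of the $a_j$ is even, since this holds for the coefficients of $T$,
  of $[B]$ and of each $[O_j]$.

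  It remains to see that $a_D\geq 0$. Comparing the sizes on both sides
  gives
  \begin{equation*}
    D\,a_D=\mu-|B|-\sum_{\substack{j\mid D\\ 3\leq j<D}}
    \bigl(j\,t_j+2j(j-1)g_jD\bigr).
  \end{equation*}
  If $t_j\geq 0$, then $g_j=0$. If $t_j<0$, then $j\,t_j<0$. In both
  cases, the term of index $j$ is at most $D(j|t_j|+2j^2)$. Therefore
  \begin{equation}
    \label{marge}
    D\,a_D\geq\mu-\beta\geq 0,
  \end{equation}
  and Proposition \ref{assemblage} applies.
\end{proof}

\section{Application to the Coxeter criterion}

We now return to the classes $T_{r,N}$. Theorem \ref{realisation} will
apply when $N\geq 11$, and the smaller values are treated directly.

\subsection{The first values}

\begin{proposition}
  \label{petits}
  For $N\leq 4$, the class $T_{r,N}$ is the class of a lattice.
\end{proposition}
\begin{proof}
  For $N=2$, take $A_1$. For $N=3$, one has $T_{r,3}=\La_r-\La_1$, the
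  class of $A_{r-1}$. For $N=4$, formula \eqref{calcul_t} gives
  \begin{align*}
    T_{3,4}&=\La_{12}-\La_6-\La_4+\La_3+\La_2-\La_1,\\
    T_{4,4}&=\La_{16}-\La_4+\La_2-\La_1 .
  \end{align*}
  The first is the class of $A_2\times A_3$.

  For the second, write $X^{+}$ for a poset $X$ with a new maximum added.
  Proposition \ref{substitution}, with $\Pi=A_2$, gives
  \begin{equation}
    \label{ajout}
    \varphi_{X^{+}}=\varphi_X\,(x+1-x\rho_X).
  \end{equation}
  Applied to chains, this shows that
  $\rho_{A_{p-1}}=(1-x^{p-1})/(1-x^p)$. On the other hand, expanding
  $M_X^{-1}$ in powers of $x$ gives $\rho_X=\sum_k c_k(X)x^k$, with
  \begin{equation*}
    c_k(X)=(-1)^k\,\un^{t}\bigl((Z_X^{t})^{-1}Z_X\bigr)^k
    (Z_X^{t})^{-1}\un .
  \end{equation*}
  Hence $c_k(X\times Y)=(-1)^kc_k(X)c_k(Y)$. For $X=A_3\times A_4$, we
  find
  \begin{equation*}
    \rho_X=\frac{1-x^4+x^{15}-x^{19}}{1-x^{20}},\qquad
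    x+1-x\rho_X=\frac{(1+x^5)(1-x^{16})}{1-x^{20}} .
  \end{equation*}
  As $[X]=\La_{20}-\La_{10}+\La_5-\La_4+\La_2-\La_1$, formula
  \eqref{ajout} shows that the lattice $X^{+}$ has class $T_{4,4}$.
\end{proof}

\begin{proposition}
  \label{moyens}
  For $5\leq N\leq 10$, the class $T_{r,N}$ is the class of a lattice.
\end{proposition}
\begin{proof}
  Formulas \eqref{defi_chi} and \eqref{calcul_t} give the following
  values.
  {\small
  \begin{equation*}
    \begin{array}{c|r|l}
      (r,N) & \mu & T_{r,N}\\ \hline
      (3,5) & 22 & \La_{15}+\La_5+\La_3-\La_1\\
      (3,6) & 91 & 5\La_{18}-\La_9+\La_6+\La_3+\La_2-\La_1\\
      (3,7) & 408 & 20\La_{21}-2\La_7+\La_3-\La_1\\
      (3,8) & 1938 &
        81\La_{24}-3\La_{12}+3\La_8+\La_6-\La_4+\La_3+\La_2-\La_1\\
      (3,9) & 9614 & 354\La_{27}+6\La_9+\La_3-\La_1\\
      (3,10) & 49335 &
        1652\La_{30}-10\La_{15}-9\La_{10}+\La_6+\La_5+\La_3+\La_2-\La_1\\
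      \hline
      (4,5) & 68 & 3\La_{20}+\La_5+\La_4-\La_1\\
      (4,6) & 399 & 15\La_{24}+2\La_{12}+3\La_8-\La_6-\La_4+\La_2-\La_1\\
      (4,7) & 2530 & 91\La_{28}-2\La_{14}+\La_7+\La_4-\La_1\\
      (4,8) & 16965 & 533\La_{32}-7\La_{16}+3\La_8-\La_4+\La_2-\La_1\\
      (4,9) & 118668 &
        3288\La_{36}+9\La_{18}+13\La_{12}-3\La_9+\La_6+\La_4-\La_1\\
      (4,10) & 857956 &
        21433\La_{40}+29\La_{20}+3\La_{10}+3\La_8+\La_5-\La_4+\La_2-\La_1
    \end{array}
  \end{equation*}}
  Besides the chains and their squares, we use four products of chains,
  whose classes are given by \eqref{produits}:
  \begin{align*}
    [A_2\times A_3]&=\La_{12}-\La_6-\La_4+\La_3+\La_2-\La_1,\\
    [A_2\times A_8]&=2\La_{18}-2\La_9-\La_6+\La_3+\La_2-\La_1,\\
    [A_3\times A_5]&=2\La_{12}-\La_6-\La_4+\La_2-\La_1,\\
    [A_2\times A_6\times A_6]&=5\La_{21}-5\La_7+\La_3-\La_1 .
  \end{align*}
  We apply Proposition \ref{assemblage} with the data below, where
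  $4E_{16}$ means four copies of $E_{16}$. In each row, $R$ is even
  positive.
  {\small
  \begin{equation*}
    \begin{array}{c|c|c|l}
      (r,N) & B & G_i & R\\ \hline
      (3,5) & A_2 & & \La_{15}+\La_5\\
      (3,6) & A_2\times A_8 & & 3\La_{18}+\La_9+2\La_6\\
      (3,7) & A_2\times A_6\times A_6 & & 15\La_{21}+3\La_7\\
      (3,8) & A_2\times A_3 & 2E_{12} & 33\La_{24}+3\La_8+2\La_6\\
      (3,9) & A_2 & & 354\La_{27}+6\La_9\\
      (3,10) & A_{29}\times A_{29} & O_{15},\,O_{10} &
        1024\La_{30}+18\La_{15}+9\La_{10}+\La_6+\La_5+\La_3\\ \hline
      (4,5) & A_3 & & 3\La_{20}+\La_5\\
      (4,6) & A_3\times A_5 & & 15\La_{24}+3\La_8\\
      (4,7) & A_3 & E_{14} & 63\La_{28}+\La_7\\
      (4,8) & A_{31}\times A_{31} & 4E_{16},\,E_4 &
        367\La_{32}+\La_{16}+3\La_8+\La_4\\
      (4,9) & A_3 & O_9 &
        3144\La_{36}+9\La_{18}+13\La_{12}+13\La_9+\La_6\\
      (4,10) & A_{39}\times A_{39} & E_4 &
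        21387\La_{40}+29\La_{20}+3\La_{10}+3\La_8+\La_5+\La_4
    \end{array}
  \end{equation*}}
\end{proof}

\subsection{The general case}

\begin{theorem}
  \label{principal}
  For every $n\geq 1$, and for each of the two numbers in
  \eqref{nombres}, there is a lattice of that cardinality which satisfies
  the Coxeter criterion. That is, its Coxeter polynomial is the
  characteristic polynomial of the normalised monodromy for the weights
  $3,\dots,n+1$ and the degree $3n+3$, respectively $4n+4$.
\end{theorem}
\begin{proof}
  For $N=n+1\leq 10$, this is Propositions \ref{petits} and \ref{moyens}.
  For $N\geq 11$, the hypotheses of Theorem \ref{realisation} hold for
  $T_{r,N}$, by Proposition \ref{conditions} and Lemma \ref{estimation}
  below.
\end{proof}

The next proposition explains why these lattices do not give the derived
equivalence hoped for in \cite{weights}.

\begin{proposition}
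  \label{jordan}
  Let $L$ be a lattice obtained as in Proposition \ref{assemblage}, with
  at least two cycles inserted. Then $\theta_L$ is not diagonalisable. In
  particular, the derived category of $L$ is not fractionally
  Calabi--Yau.
\end{proposition}
\begin{proof}
  Let $C_1$ and $C_2$ be two of the cycles, and let $u_1,u_2$ be their
  vectors as in \eqref{vecteur_u}. The symmetric matrix
  $Z_{C_i}+Z_{C_i}^{t}$ is congruent to $2I-H-H^{t}$, the Laplacian of a
  polygon, so its kernel is the line spanned by $u_i$. As $\un^{t}u_i=0$,
  there is a vector $w_i$ with $(Z_{C_i}+Z_{C_i}^{t})w_i=\un$. Put
  $\kappa_i=\un^{t}w_i$.

  Extend $u_i$ and $w_i$ by zero to $L$, and let $S=Z_L+Z_L^{t}$. Write
  $e_Y$ for the indicator vector of a subset $Y$. Then
  \begin{equation*}
    Z_Lu_i=e_{C_i},\qquad Su_i=0,\qquad
    Sw_i=e_{C_i}+\kappa_i\,e_{\{\hat 0,\hat 1\}} .
  \end{equation*}
  Choose $(b_1,b_2)\neq(0,0)$ with $b_1\kappa_1+b_2\kappa_2=0$, and put
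  $u=b_1u_1+b_2u_2$ and $w=b_1w_1+b_2w_2$. Since
  $\theta_L-1=-Z_L^{-1}S$, we get $(\theta_L-1)w=-u\neq 0$ and
  $(\theta_L-1)u=0$. So $\theta_L$ has a nontrivial Jordan block. The
  fractional Calabi--Yau property would force it to have finite order.
\end{proof}

This applies to all rows of the table except the first. By \eqref{marge}
and Lemma \ref{estimation}, it also applies to all $N\geq 11$.

\subsection{Computation of the bound}

It remains to show that the regular module occurs often enough in
$T_{r,N}$.

\begin{lemma}
  \label{estimation}
  For $N\geq 11$, the number $\beta$ attached to $T_{r,N}$ by
  \eqref{defi_beta} satisfies $\mu\geq\beta+4D$.
\end{lemma}
\begin{proof}
  Here $D\geq 33$. The sum of the squares of the proper divisors of $D$
  is at most $D^2(\pi^2/6-1)<0.65\,D^2$. Hence
  \begin{equation}
    \label{premiere}
    \beta+4D\leq\frac32D^3+D\sum_{\substack{j\mid D\\ 3\leq j<D}}j\,|t_j| .
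  \end{equation}

  Let $k$ be a proper divisor of $D$. The indices $i$ in \eqref{defi_chi}
  are of the form $aD/k$ with $1\leq a\leq k/r$. For all $a$ in this
  range, $(k-a)/a\geq 1$. Therefore
  \begin{equation*}
    |\chi_k|\leq\prod_{a=1}^{\lfloor k/r\rfloor}\frac{k-a}{a}
    =\binom{k-1}{\lfloor k/r\rfloor}\leq 2^{k-1}.
  \end{equation*}
  By M\"obius inversion of \eqref{calcul_t}, one has
  $j|t_j|\leq\sum_{k\mid j}|\chi_k|$. For $j\leq D/3$, this is less than
  $2^j$. So these divisors contribute less than $2\cdot 2^{D/3}$ to the
  sum in \eqref{premiere}.

  The only other possible divisor is $j=D/2$. Its proper divisors are at
  most $D/4$, so that
  \begin{equation*}
    j\,|t_j|\leq|\chi_{D/2}|+2^{D/4}\leq|\chi_{D/2}|+\tfrac14\,2^{D/3}.
  \end{equation*}
  The quotient $\mu/|\chi_{D/2}|$ is the product of the numbers $D/i-1$
  over the odd $i$ between $3$ and $N$. All these factors exceed $1$.
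  Those with $i=3,5,7,9,11$ are at least $D/4$, $5$, $3$, $2$ and $2$.
  Hence $D|\chi_{D/2}|\leq\mu/15$, and
  \begin{equation*}
    \beta+4D\leq\frac{\mu}{15}+F(D),
    \qquad\text{where}\qquad
    F(D)=\frac32D^3+\frac94\,D\,2^{D/3}.
  \end{equation*}

  It is thus enough to prove that $F(D)\leq\frac{14}{15}\mu$, which we do
  by induction on $N$. For $N=11$ and $r=3$, one has $\mu=260130$ and
  $F(33)<206000$. For $N=11$ and $r=4$, one has $\mu=6369883$ and
  $F(44)<3400000$. The inequality holds in both cases.

  When $N$ is replaced by $N+1$, the number $F(D)$ is multiplied by at
  most
  \begin{equation*}
    \max\left(\left(\tfrac{12}{11}\right)^3,\
    \tfrac{12}{11}\,2^{4/3}\right)<3 .
  \end{equation*}
  Each of the $N-2$ factors of $\mu$ is multiplied by at least $1+1/N$,
  and a new factor $r-1\geq 2$ appears. By Bernoulli's inequality, $\mu$
  is multiplied by at least $2\bigl(1+(N-2)/N\bigr)\geq 3$. This
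  completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{intervalles}
F. Chapoton.
\newblock Sur le nombre d'intervalles dans les treillis de {T}amari.
\newblock {\em S\'em. Lothar. Combin.}, 55:Art. B55f, 2005/07.

\bibitem{ternaire}
F. Chapoton.
\newblock Sur une op\'erade ternaire li\'ee aux treillis de {T}amari.
\newblock arXiv:1103.3755, 2011.

\bibitem{weights}
F. Chapoton.
\newblock Posets and fractional {C}alabi--{Y}au categories.
\newblock arXiv:2303.11656, 2023.

\bibitem{ffm}
F. Fauvet, L. Foissy and D. Manchon.
\newblock Operads of finite posets.
\newblock {\em Electron. J. Combin.}, 25(1), 2018.

\bibitem{gottesman}
T. Gottesman.
\newblock Fractionally {C}alabi--{Y}au lattices that tilt to higher
  {A}uslander algebras of type {A}.
\newblock arXiv:2406.09148, 2024.

\bibitem{hertling-kurbel}
C. Hertling and R. Kurbel.
\newblock On the classification of quasihomogeneous singularities.
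\newblock {\em J. Singul.}, 4:131--153, 2012.

\bibitem{kleinau}
M. Kleinau.
\newblock Cambrian lattices are fractionally {C}alabi--{Y}au via
  2-cluster combinatorics.
\newblock arXiv:2603.23354, 2026.

\bibitem{ladkani}
S. Ladkani.
\newblock Refined {C}oxeter polynomials.
\newblock Preprint, 2021.

\bibitem{milnor-orlik}
J. Milnor and P. Orlik.
\newblock Isolated singularities defined by weighted homogeneous
  polynomials.
\newblock {\em Topology}, 9:385--393, 1970.

\bibitem{rognerud}
B. Rognerud.
\newblock The bounded derived categories of the {T}amari lattices are
  fractionally {C}alabi--{Y}au.
\newblock {\em Adv. Math.}, 389, 2021.

\bibitem{steenbrink}
J. Steenbrink.
\newblock Intersection form for quasi-homogeneous singularities.
\newblock {\em Compositio Math.}, 34(2):211--223, 1977.

\bibitem{tutte}
W. T. Tutte.
\newblock A census of planar triangulations.
\newblock {\em Canad. J. Math.}, 14:21--38, 1962.

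\bibitem{zeilberger}
D. Zeilberger.
\newblock A proof of {J}ulian {W}est's conjecture that the number of
  two-stack-sortable permutations of length $n$ is
  $2(3n)!/((n+1)!(2n+1)!)$.
\newblock {\em Discrete Math.}, 102(1):85--93, 1992.

\end{thebibliography}

\end{document}
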